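\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\D}{{\rm d}}
\newcommand{\Rg}{\widehat{R}}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\dens}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The autoresponse exponent $9/4$ and the limits of local scale
invariance in two-dimensional curvature-driven ageing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an exact formula for the two-time response of a two-dimensional
ferromagnet whose sharp domain walls move by curvature. For a totally
disordered initial state on the triangular lattice, we prove that for
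$t\gg s$ the response, averaged over any disc on the scale $\sqrt t$, lies
between two constant multiples of $s^{-3/2}(t/s)^{-9/8}$. The autoresponse
exponent is therefore $\lambda_R=9/4$, instead of the accepted value close to
$5/4$. We also find the spatial profile for $t-s\ll s$, which is not
Gaussian, and show that neither local scale invariance nor its later
generalisations can give the scaling function. Galilei-invariance survives
along each single wall at short time separations.
\end{abstract}

\section{Phenomenology of the response in ageing ferromagnets}

When a ferromagnet is cooled suddenly from a disordered state to below its
critical temperature, it breaks up into ordered domains. Their size grows like
$t^{1/z}$, with $z=2$ if the order parameter is not conserved \cite{Bray94}.
The standard description is the Langevin equation
\begin{equation}\label{langevin}
\partial_t\phi=\Delta\phi-V'(\phi)+h+\zeta ,
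\end{equation}
with a double-well potential $V$, a magnetic field $h$ and a thermal noise
$\zeta$. We work in two space dimensions throughout. For large times $t>s$, the
linear response is expected to scale as
\begin{equation}\label{scaling}
R(t,s;\vec r)=\left.\frac{\delta\langle\phi(t,\vec r)\rangle}
{\delta h(s,\vec 0)}\right|_{h=0}
\simeq s^{-1-a}F_R\Big(\frac ts,\frac{\vec r}{\sqrt s}\Big)\;;\qquad
F_R(y,\vec 0)\sim y^{-\lambda_R/2}\;,\quad y\to\infty ,
\end{equation}
where $\lambda_R$ is the autoresponse exponent. The autocorrelation exponent
is defined by
$\langle\phi(t,\vec 0)\phi(0,\vec 0)\rangle\sim t^{-\lambda_C/2}$. A
percolation argument of Fisher and Huse \cite{FH88} suggests $\lambda_C=5/4$,
which agrees with simulations.

Local scale invariance \cite{HPGL01,Henk02,Henk03} proposes that $R$ is
covariant under the Schr\"odinger transformations which fix the line $t=0$.
With $y=t/s$, it predicts
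\begin{equation}\label{lsi}
R(t,s;\vec r)=r_0\,s^{-1-a}\,y^{1+a'-\lambda_R/2}\,(y-1)^{-1-a'}\,
\Phi\Big(\frac{\vec r}{\sqrt{t-s}}\Big)\;;\qquad
\Phi(\vec\nu)=e^{-{\cal M}\vec\nu^2/2}.
\end{equation}
The original theory has $a'=a$, and an independent exponent $a'$ was admitted
in \cite{HEP06}. The Gaussian expresses Galilei-invariance. The recent
hypothesis of generalised time-translation-invariance \cite{Henk25} leads to
the same form with an arbitrary $\Phi$. For a disordered initial state, the
equality $\lambda_R=\lambda_C$ has been derived from these symmetries
\cite{PH04,Henk25,HS25} and is generally accepted.

The evidence on (\ref{lsi}) is mixed. Integrated responses of the Glauber-Ising
model agree with it \cite{HPGL01,HP03}. A direct measurement shows deviations
\cite{LCZ06}, and so do approximate theories based on an auxiliary Gaussian
field \cite{BBK99,Maze04}. In what sense an ageing system can be
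Galilei-invariant was left open in \cite{Henk03}. To our knowledge, no exact
value of $\lambda_R$ has been published for a scalar order parameter in two
dimensions.

\begin{definition}
We write $R(t,s;U)$ for the integral of $R(t,s;\vec r)$ over $\vec r\in U$. The
{\em global response} is $\Rg(t,s)=R(t,s;\mathbb R^2)$.
\end{definition}

\noindent
Since the response spreads over distances of order $\sqrt t$, the exponents can
be read from
\begin{equation}\label{global}
\Rg(t,s)\simeq s^{-a}f(t/s)\;;\qquad f(y)\sim y^{1-\lambda_R/2}\;,\quad
y\to\infty .
\end{equation}
In the same way, the global correlator with the initial state behaves as
$t^{1-\lambda_C/2}$. For every integrable $\Phi$, eq.~(\ref{lsi}) gives
\begin{equation}\label{lsiglobal}
f(y)=f_0\,y^{1+a'-\lambda_R/2}\,(y-1)^{-a'} .
\end{equation}
With the accepted exponent, $f(y)$ should thus grow like $y^{3/8}$.

\section{Beyond symmetry arguments}

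Can the response of an interacting system be calculated without postulating a
symmetry? At late times the noise in (\ref{langevin}) is regarded as
irrelevant, and the walls are thin compared with the domains. They then move
with a velocity equal to their curvature, plus a term proportional to $h$
\cite{AC79,Bray94}; for the noiseless limit on finite time intervals see
\cite{BSS93}. All our theorems concern this sharp-interface model. Arenzon,
Bray, Cugliandolo and Sicilia \cite{ABCS07,SABC07} used it, together with
critical percolation, to find the distributions of domain areas and perimeters.
We apply the same two ingredients to the response.

\begin{definition}\label{model}
Independent unbiased spins $\sigma_i=\pm1$ are placed on a triangular lattice
of unit spacing, shifted by a uniformly random vector. Each spin colours its
hexagonal cell. The walls between opposite spins are disjoint simple loops
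$\gamma$. We round their corners in one fixed smooth way, by cutting a small
tip off the minority cell. Each loop $\gamma_t=\vec X(\cdot,t)$ then moves by
\begin{equation}\label{csf}
\partial_t\vec X=\partial_\xi^2\vec X ,
\end{equation}
where $\xi$ is the arclength at time $t$. The order parameter $\phi=\pm1$
changes sign across each loop. In the {\em finite system} of radius $N$, all
spins outside the disc of radius $N$ are set to $-1$.
\end{definition}

\noindent
The initial state is critical site percolation, and all its loops are finite.
We denote by $\kappa$ the curvature, by $\ell_\gamma(t)$ the length, and by
$A_\gamma$ and $\diam\gamma$ the initial enclosed area and diameter. The
following facts about (\ref{csf}) are classical \cite{GH86,Gray87}.
\begin{itemize}
\item A loop stays smooth and simple, loses area at the rate $2\pi$, and
becomes circular as it shrinks to a point at the time $t_\gamma=A_\gamma/2\pi$.
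We put $\ell_\gamma(t)=0$ for $t\ge t_\gamma$.
\item Disjoint loops stay disjoint. A circle of initial radius $r$ has the
radius $\sqrt{r^2-2t}$. A loop stays in its initial convex hull.
\item One has $\partial_t\,\D\xi=-\kappa^2\D\xi$, hence
$\ell_\gamma'=-\int\kappa^2\D\xi$. The tangent angle obeys
$\partial_t\theta=\partial_\xi^2\theta$.
\end{itemize}
For a translation-invariant function $F$ of a loop, $\dens{F}$ is the mean of
$\sum_\gamma F(\gamma)$ per unit area. In particular
$\rho(t)=\dens{\ell_\gamma(t)}$ is the wall density. The disc of radius $r$
about $\vec x$ is $B(\vec x,r)$, and $B(r)=B(\vec 0,r)$.

\begin{definition}\label{resp}
In the finite system, a field pulse $\alpha h(\vec x)\delta(t-s)$ at a time
$s>0$ displaces each wall by $\alpha h/2$ along its normal towards the negative
phase. (This fixes the unit of $h$.) For a smooth test function $\chi$, write
\[
\partial_\alpha\Big\langle\int\chi(\vec x)\,\phi(t,\vec x)\,\D\vec x
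\Big\rangle\Big|_{\alpha=0}
=\iint\chi(\vec x)\,h(\vec x')\,G_N(\D\vec x,\D\vec x') .
\]
The {\em response} $R(t,s;\cdot)$ is the limit, for $N\to\infty$, of the
distribution of $\vec r=\vec x-\vec x'$ under $G_N/\pi N^2$. At the countably
many times $t$ when a loop may vanish, we take the limit from later times.
\end{definition}

An infinitesimal normal displacement $\psi$ of a solution of (\ref{csf}) obeys
the linearised equation
\begin{equation}\label{jacobi}
\partial_t\psi=\partial_\xi^2\psi+\kappa^2\psi .
\end{equation}
Let $K_\gamma(t,p;s,q)\ge0$ be its fundamental solution with respect to
arclength, where $p$ and $q$ label points of the loop.

\begin{theorem}\label{th1}
For $t>s>0$ and every Borel set $U$,
\begin{equation}\label{exact}
R(t,s;U)=\Big\langle\!\!\Big\langle\,\ind{t_\gamma>t}
\int_{\gamma_s}\!\D\xi(q)\int_{\gamma_t}\!\D\xi(p)\;K_\gamma(t,p;s,q)\,
\ind{\vec X(p,t)-\vec X(q,s)\in U}\Big\rangle\!\!\Big\rangle .
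\end{equation}
Furthermore $\int_{\gamma_t}K_\gamma(t,p;s,q)\,\D\xi(p)=1$, and therefore
\begin{equation}\label{sumrule}
\Rg(t,s)=\dens{\ell_\gamma(s)\,\ind{A_\gamma>2\pi t}} .
\end{equation}
\end{theorem}

\begin{proof}
The finite system has finitely many initial states. In each of them the walls
at time $s$ are smooth and at positive distances from each other. For small
$\alpha$ the pulse therefore leaves them simple and disjoint. A loop with
$t_\gamma<t$ still vanishes before $t$. A loop with $t_\gamma>t$ is displaced
at time $t$ by $\alpha\psi/2+o(\alpha)$, where $\psi$ solves (\ref{jacobi})
with $\psi=h$ at time $s$. Since $\phi$ jumps by $2$, this loop contributes
$\int_{\gamma_t}\chi\psi\,\D\xi$ to the derivative. This is (\ref{exact}) for
the finite system. Next,
\[
\frac{\D}{\D t}\int\psi\,\D\xi
=\int\big(\partial_\xi^2\psi+\kappa^2\psi-\kappa^2\psi\big)\,\D\xi=0 ,
\]
which is the normalisation of $K_\gamma$. Each loop thus contributes a total
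weight of at most $\ell_\gamma(s)\le\ell_\gamma(0)$. The finite and the
infinite system differ only in loops which reach the boundary. An edge of such
a loop is joined to the boundary by a path of equal spins. As there is no
infinite cluster, these edges have a mean number $o(N^2)$ inside the disc, and
the limit $N\to\infty$ follows.
\end{proof}

The pulse changes the area of each loop, and the loop keeps this change until
it vanishes. In particular $\Rg(t,s)$ {\em never increases with $t$}, so that
$\lambda_R\ge2$ in (\ref{global}). The argument works loop by loop, and the
bound holds for any translation-invariant ensemble of disjoint smooth loops of
finite density. We set $\Rg(s,s)=\rho(s)$.

\section{On the autoresponse exponent}

We now evaluate (\ref{exact}). Constants $c,C>0$ may change from line to line
but never depend on $s$ or $t$. The symbol $\asymp$ means that the ratio of the
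two sides lies between two such constants. The main result is as follows.

\begin{theorem}\label{th2}
For the model of Definition~\ref{model} and all $t\ge s\ge1$,
\begin{equation}\label{main}
\Rg(t,s)\asymp s^{-1/2}\,(t/s)^{-1/8} .
\end{equation}
The region $|\vec r|>D\sqrt t$ carries a fraction of at most $CD^{-1/4}$ of the
response. For every open disc $U\subset\mathbb R^2$ there is a number $y_U$
such that, with constants depending on $U$,
\begin{equation}\label{local}
\frac{R(t,s;\sqrt t\,U)}{\mbox{\rm area}(\sqrt t\,U)}\asymp
s^{-3/2}\,(t/s)^{-9/8}\qquad\mbox{for }\;t\ge y_U s .
\end{equation}
Hence $a=1/2$ and $\lambda_R=9/4$.
\end{theorem}

\noindent
An arbitrarily small disc $U$ about the origin gives the autoresponse, at any
fixed resolution on the scale of the domains. The value $a=1/2$ is the one
expected from the wall density \cite{Henk03}. The new exponent is
$\lambda_R=2+\frac14$, where $\frac14$ is the two-arm exponent of percolation.

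For a loop $\gamma$, let $n_\gamma(\vec x;r_1,r_2)$ be the largest $m$ such
that the initial curve has $2m$ points, in cyclic order, whose distances from
$\vec x$ are alternately less than $r_1$ and greater than $r_2$. Then
$2n_\gamma$ counts the crossings of the annulus. The sum
${\cal N}=\sum_\gamma n_\gamma$ depends only on the spins within a distance $2$
of the annulus. Let $P_2(r_1,r_2)$ be the probability that the annulus is
crossed both by a path of positive spins and by a path of negative spins (two
{\em arms}). We use three known facts, which hold uniformly in the shift of the
lattice.
\begin{itemize}
\item[(P1)] $P_2(r_1,r_2)\asymp(r_1/r_2)^{1/4}$ for $1\le r_1\le r_2$. The
exponent is due to Smirnov and Werner \cite{SW01}. The bounds up to constants
follow from \cite{DGLZ22} and quasi-multiplicativity \cite{Noli08}.
\item[(P2)] For fixed $0<\beta<\beta'$ one has
$\langle{\cal N}(\vec x;\beta r,\beta'r)^2\rangle\le C$ for all $r>0$. For
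bounded $r$ this is deterministic, because the disc contains a wall length of
at most $Cr$. For large $r$, the event ${\cal N}\ge m$ forces $m$ disjoint
positive crossings of a slightly thinner annulus. By the Russo-Seymour-Welsh
and van den Berg-Kesten inequalities, their probability decays exponentially in
$m$, see \cite{AB99}.
\item[(P3)] The two arms may be continued inwards and outwards along disjoint
corridors, and attached there to circuits of their own sign in prescribed
disjoint annuli. For large $r_1$ and $r_2/r_1$, this costs a factor which
depends only on the shapes of these regions, in units of $r_1$ inside and of
$r_2$ outside. This is the standard consequence of arm separation and the
generalised FKG inequality, see \cite{Kest87} and \cite[sect.~4]{Noli08}.
\end{itemize}

Three lemmas connect these static facts with the dynamics. The first one bounds
the length of a loop by crossing numbers. An estimate of this kind is due to
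Lauer \cite{Laue13}, but we need one which is additive in space and sharp on
all scales. The combination of an interpolation inequality with the dissipation
law follows an idea of Kohn and Otto \cite{KO02}.

\begin{lemma}\label{length}
Let $\beta^2=2+\frac1{64}$ and $\beta'^2=2+\frac1{16}$. Every smooth simple
loop satisfies
\begin{equation}\label{lengthbound}
\ell_\gamma(s)\le\frac{64}{\pi s}\int_0^s\frac{\D u}{\sqrt u}
\int_{\mathbb R^2}n_\gamma\big(\vec x;\beta\sqrt u,\beta'\sqrt u\big)\,
\D\vec x .
\end{equation}
\end{lemma}

\begin{proof}
Fix $u<t_\gamma$ and $r>0$, and write $\ell=\ell_\gamma(u)$ and
$\Theta=\int_{\gamma_u}|\kappa|\,\D\xi\ge2\pi$. Let $n^{u}$ be the crossing
number of the evolved curve $\gamma_u$, and put
$J=\int n^{u}(\vec x;r/4,r/2)\,\D\vec x$. Cut $\gamma_u$ into arcs of length
$r$ and one shorter remainder. At most $\Theta$ of the arcs have
$\int|\kappa|\,\D\xi\ge1$. Each of the others has a chord longer than
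$r\cos\frac12>3r/4$. It therefore contributes one unit to
$n^u(\vec x;r/4,r/2)$ for every $\vec x$ within $r/4$ of its starting point.
There are thus at most $16J/\pi r^2$ such arcs, and
\[
\ell\le 2r\Theta+\frac{16J}{\pi r} .
\]
The Cauchy-Schwarz inequality gives $\Theta^2\le-\ell\ell'$, so that
$2r\Theta\le\ell/2-2r^2\ell'$. Hence $\ell+4r^2\ell'\le32J/\pi r$. The choice
$r=\sqrt u/2$ turns this into
\[
(u\ell)'\le\frac{64\,J}{\pi\sqrt u} .
\]
It remains to show that
$n^u(\vec x;\sqrt u/8,\sqrt u/4)\le n_\gamma(\vec x;\beta\sqrt u,\beta'\sqrt u)$,
which is the lap-number argument \cite{Mata82}. The function
$F(p,v)=|\vec X(p,v)-\vec x|^2+2v$ solves $\partial_vF=\partial_\xi^2F$. At
time $u$ there are $2n^u$ points where, alternately, $F<\beta^2u$ and
$F>\beta'^2u$. By the maximum principle, each of them is joined to the time $0$
by a path in the cylinder $S^1\times[0,u]$ along which the same inequality
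holds. Paths of opposite type cannot meet, so their end points alternate as
well. An integration over $u$ concludes the proof.
\end{proof}

The second lemma shows that a perturbation spreads over the whole loop, however
irregular its shape. We use the two-point maximum principle, in the spirit of
\cite{AC09}.

\begin{lemma}\label{kernel}
If $s<t_1<t<t_\gamma$ and $\ell_\gamma(t_1)\le L$, then for all $p$ and $q$
\[
K_\gamma(t,p;s,q)\ge\frac1{\sqrt{\pi(t-t_1)}}
\exp\Big(-\frac{L^2}{16(t-t_1)}\Big) .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\ell_\gamma(t_1)<L$. Put
$\psi=K_\gamma(\cdot,\cdot;s,q)$. For the oriented arc of $\gamma_u$ from $p$
to $p'$, let $d$ be its length and $m=\int_p^{p'}\psi\,\D\xi$. With
${\cal D}=\partial_{\xi(p')}-\partial_{\xi(p)}$, one has
\[
\partial_um=\partial_\xi\psi(p')-\partial_\xi\psi(p)={\cal D}^2m\;,\qquad
{\cal D}d=2\;,\qquad\partial_ud\le0 .
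\]
For $\tau=u-t_1>0$ define
\[
H(d,\tau)=\frac1{\sqrt{\pi\tau}}\int_{(L-d)/2}^{(L+d)/2}e^{-x^2/4\tau}\,\D x .
\]
Then $\partial_\tau H=4\partial_d^2H$ and $\partial_dH>0$, which gives
$(\partial_u-{\cal D}^2)(m-H)=-\partial_dH\,\partial_ud\ge0$. For the empty arc
$m=H=0$, and for the whole loop $m=1\ge H$. For $\tau\to0$ one has $m\ge0$,
while $H\to0$ uniformly. The maximum principle yields $m\ge H$. Divide by $d$
and let $d\to0$.
\end{proof}

\begin{lemma}\label{macro}
For each $D$ there are $\eta,C>0$ with the following property. For all large
$t$ there is a random variable $Z$, independent of the spins in
$B(\eta\sqrt t)$, such that $\langle Z^2\rangle\le C$ and
\[
\sum_{\gamma_0\subset B(D\sqrt t)}\ell_\gamma(t/2)\le Z\sqrt t .
\]
\end{lemma}

\begin{proof}
Lauer's theorem \cite{Laue13}, after rescaling, states that there are
$\eta$ and $C_1$, depending only on $D$, such that
$\ell_\gamma(t/2)\le C_1\sqrt t\,M_\gamma$ for each of these loops. Here
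$M_\gamma$ is the largest number of times that $\gamma_0$ traverses a straight
strip of width $100r$, with $r=\eta\sqrt t$. Each traversal has a point at a
distance of at least $50r$ from the origin. It therefore crosses the annulus of
radii $r$ and $2r$ about some $\vec x\in r\mathbb Z^2$ with
$49r\le|\vec x|\le D\sqrt t+r$. The number of these points is bounded. Take
$Z=2C_1\sum_{\vec x}{\cal N}(\vec x;r,2r)$ and use (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
{\em Upper bounds.} Let $s\ge1$ and $L>0$. Lemma~\ref{length} and
translation-invariance give
\[
\dens{\ell_\gamma(s)\ind{\diam\gamma>L}}\le\frac Cs\int_0^s\frac{\D u}{\sqrt u}
\Big\langle\sum_\gamma n_\gamma\big(\vec 0;\beta\sqrt u,\beta'\sqrt u\big)\,
\ind{\diam\gamma>L}\Big\rangle .
\]
A loop which contributes meets $B(\beta\sqrt u)$ and leaves $B(L/2)$. The cells
on its two sides then provide two arms between the radii $\beta'\sqrt s+4$ and
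$L/2-2$. This event is independent of
${\cal N}(\vec 0;\beta\sqrt u,\beta'\sqrt u)$. By (P1) and (P2), the average is
at most $C(\sqrt s/L)^{1/4}$. If the second radius is smaller than the first,
(P2) alone gives the same bound. Hence
\begin{equation}\label{upper}
\dens{\ell_\gamma(s)\ind{\diam\gamma>L}}\le Cs^{-1/2}\big(\sqrt s/L\big)^{1/4} .
\end{equation}
Since $A_\gamma>2\pi t$ implies $\diam\gamma>\sqrt t$, eq.~(\ref{sumrule})
gives the upper bound in (\ref{main}), and with it the one in (\ref{local}).
Both $\gamma_s$ and $\gamma_t$ lie in the convex hull of $\gamma_0$. The
response in $|\vec r|>D\sqrt t$ is therefore bounded by (\ref{upper}) with
$L=D\sqrt t$. This gives the stated fraction, once the lower bound in
(\ref{main}) is known.

{\em A favourable event.} Choose $B(\vec w,\delta)\subset U$ with $\delta\le1$.
Let $\vec o$ be orthogonal to $\vec w$, with $|\vec o|=b\sqrt t$, where
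$b=b(U)$ is large. Put $\omega=\delta\sqrt t/16$ and $r_1=b_1\sqrt s$, where
the constant $b_1\ge20$ is large enough for (P3). We take $t/s>2$ so large that
$r_1\ll\omega$. Let $E$ be the event that
\begin{itemize}
\item[(a)] there is a positive circuit in the annulus about $\vec o$ with the
radii $b\sqrt t-2\omega$ and $b\sqrt t-\omega$, and a negative circuit in the
one with the radii $b\sqrt t+\omega$ and $b\sqrt t+2\omega$;
\item[(b)] there is a positive circuit in the annulus about $(-r_1/2,0)$ with
the radii $r_1/5$ and $2r_1/5$, and a negative circuit in the congruent annulus
about $(r_1/2,0)$;
\item[(c)] the two positive circuits are joined by a positive path, and the two
negative circuits by a negative path.
\end{itemize}
By (P3) and (P1), $\mbox{\rm Prob}(E)\ge cP_2(r_1,\omega/2)\ge c(s/t)^{1/8}$.

On $E$, some loop $\gamma$ separates the positive circuits from the negative
ones. It meets none of the four circuits. For each circuit, $\gamma$ must lie
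on the side which contains the circuits of the opposite sign, or else it would
not separate them. So $\gamma_0$ runs between the two large circuits and
surrounds the inner one, whence $t_\gamma>t$. It also stays outside the two
small circuits, and separates the discs of radius $2\sqrt s$ about their
centres.

We now compare with shrinking circles. At time $s$ these two discs have the
radius $\sqrt{2s}$, and $\gamma_s$ still separates them. It meets each parallel
segment from one disc to the other, so that
\begin{equation}\label{early}
\mbox{\rm length}\big(\gamma_s\cap B(r_1)\big)\ge2\sqrt s .
\end{equation}
At time $t$, the loop lies in $B(\vec o,b\sqrt t+2\omega)$ and surrounds the
concentric circle of radius $((b\sqrt t-2\omega)^2-2t)^{1/2}$. For large $b$,
the ray from $\vec o$ through $\sqrt t\,\vec w$ therefore meets $\gamma_t$
within $\delta\sqrt t/4$ of $\sqrt t\,\vec w$. Hence
\begin{equation}\label{late}
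\mbox{\rm length}\big(\gamma_t\cap B(\sqrt t\,\vec w,\delta\sqrt t/2)\big)
\ge\delta\sqrt t/2 .
\end{equation}

{\em Lower bounds.} Apply Lemma~\ref{macro} with $D=2b+1$, and decrease $\eta$
so that $\eta\sqrt t\le\omega$. The event $E$ implies two arms between the
radii $r_1$ and $\eta\sqrt t/2$, and these are independent of $Z$. Thus
\[
\mbox{\rm Prob}(E,\,Z>\Lambda)\le C\Lambda^{-2}(s/t)^{1/8}
\le\tfrac12\,\mbox{\rm Prob}(E)
\]
for a large constant $\Lambda$. If $E$ occurs and $Z\le\Lambda$, then
Lemma~\ref{kernel} with $t_1=t/2$ gives $K_\gamma\ge c/\sqrt t$. A point of the
set (\ref{early}) and a point of the set (\ref{late}) have a separation in
$\sqrt t\,U$. These pairs contribute at least $c\sqrt s$ to the double integral
in (\ref{exact}). By translation-invariance, the mean contribution of all pairs
with $\vec X(q,s)\in B(r_1)$ equals $\pi r_1^2R(t,s;\sqrt t\,U)$. Therefore
\[
R(t,s;\sqrt t\,U)\ge\frac{c\sqrt s}{r_1^2}\,\mbox{\rm Prob}(E)
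\ge c\,s^{-1/2}(t/s)^{-1/8} .
\]
This proves (\ref{local}), and also (\ref{main}) for $t\ge y_Us$. For
$s\le t<y_Us$, use $\Rg(t,s)\ge\Rg(y_Us,s)$.
\end{proof}

It is instructive to compare with the correlator. The bound $\lambda_C\le2$ of
\cite{FH88} has a short proof in this model.

\begin{corollary}
For all $t>0$ one has $\sum_i\langle\phi(t,\vec 0)\,\sigma_i\rangle\ge1$. The
exponents of the global functions thus satisfy $\lambda_C\le2<\lambda_R$.
\end{corollary}

\begin{proof}
In the finite system, $\phi(t,\vec 0)$ is a non-decreasing function of the
initial spins, by the comparison principle \cite{ES91}. Only the finitely many
loops which meet the closure of $B(\sqrt{2t})$ can pass over the origin before
the time $t$. So $\phi(t,\vec 0)$ has a limit for $N\to\infty$. This limit is
non-decreasing and odd under spin reversal, and has variance $1$. For such a
function, $\langle\phi\,\sigma_i\rangle$ is the probability that a flip of
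$\sigma_i$ changes $\phi$. By the Poincar\'e inequality for independent spins,
the sum of these probabilities is at least the variance.
\end{proof}

\noindent
The two exponents describe different events. The flip of an initial spin can
reconnect two large walls, which is the mechanism behind the value $5/4$. A
weak pulse at a time $s>0$ can only displace them.

\section{On Galilei-invariance}

Having found the exponents, we turn to the shape of the response. The idea that
for $t-s\ll s$ it is the wall density times the response of a single wall
appears in \cite{BBK99,LCZ06}. We now find this limit, with an error bound. Let
$\epsilon(t,s)=1-\rho(t)/\rho(s)$ be the fraction of wall length lost between
$s$ and $t$.

\begin{theorem}\label{th3}
For every function $g:[0,\infty)\to[0,1]$ with Lipschitz constant $L_g$, and
all $t>s>0$,
\begin{equation}\label{profile}
\left|\frac1{\rho(s)}\int g\Big(\frac{|\vec r|}{\sqrt{t-s}}\Big)R(t,s;\D\vec r)
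-\frac1{\sqrt\pi}\int_0^\infty g(\nu)\,e^{-\nu^2/4}\,\D\nu\right|
\le\epsilon+2L_g\sqrt\epsilon .
\end{equation}
Furthermore, $\int_S^{2S}\epsilon(ys,s)\,\D s/s\le C\ln y$ for all $S\ge1$ and
$y>1$.
\end{theorem}

\begin{proof}
We use Brownian motion backwards along the flow, whose position is known to be
a martingale \cite{ST03,Coul11}. Put $\tau=t-s$. On a loop with $t_\gamma>t$,
let $p_v$, $0\le v\le\tau$, be the diffusion which starts from $p$ and has the
generator $\partial_\xi^2$ of the curve $\gamma_{t-v}$. Let $\vec Y_v$,
$\vec e_v$, $\theta_v$ and $\kappa_v$ be the position, unit tangent, tangent
angle and curvature at $(p_v,t-v)$. Both $\vec X$ and $\theta$ solve the heat
equation along the curve. So It\^o's formula gives, with a standard Brownian
motion ${\cal B}$,
\[
\D\vec Y_v=\sqrt2\,\vec e_v\,\D{\cal B}_v\;,\qquad
\D\theta_v=\sqrt2\,\kappa_v\,\D{\cal B}_v .
\]
Let $\mathbb E$ denote the expectation over ${\cal B}$, followed by the
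integral over $p\in\gamma_t$ and by $\dens{\cdot}$. This measure has the total
mass $\rho(t)$. With $W=\int_0^\tau\kappa_v^2\,\D v$ and
$\nu=|\vec Y_\tau-\vec Y_0|/\sqrt\tau$, the Feynman-Kac formula for
(\ref{jacobi}) shows that the integral against $R$ in (\ref{profile}) equals
$\mathbb E[e^Wg(\nu)]$. In particular $\mathbb E[e^W]=\Rg(t,s)\le\rho(s)$, and
so
\[
\mathbb E[W]\le\mathbb E[e^W-1]\le\epsilon\rho(s) .
\]
Next,
$\mathbb E|\vec e_v-\vec e_0|^2\le\mathbb E(\theta_v-\theta_0)^2\le2\,\mathbb E[W]$.
For $\nu_0=\sqrt{2/\tau}\,|{\cal B}_\tau|$, the It\^o isometry then gives
\[
\mathbb E(\nu-\nu_0)^2\le\frac2\tau\int_0^\tau\mathbb E|\vec e_v-\vec e_0|^2\,\D v
\le4\epsilon\rho(s) .
\]
The variable $\nu_0$ has the probability density $\pi^{-1/2}e^{-\nu^2/4}$. Call
$\bar g$ the corresponding mean of $g$. Then
\[
\mathbb E[e^Wg(\nu)]-\rho(s)\bar g=\mathbb E[(e^W-1)g(\nu)]
-\epsilon\rho(s)\bar g+\mathbb E[g(\nu)-g(\nu_0)] .
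\]
The first two terms have opposite signs and are each bounded by
$\epsilon\rho(s)$. The third is bounded by $2L_g\sqrt\epsilon\,\rho(s)$, by the
Cauchy-Schwarz inequality. This proves (\ref{profile}). Finally,
$\rho(s)\asymp s^{-1/2}$ by Theorem~\ref{th2}, and hence
\[
\int_S^{2S}\epsilon(ys,s)\frac{\D s}s
\le\int_S^{2S}\ln\frac{\rho(s)}{\rho(ys)}\,\frac{\D s}s
=\int_S^{yS}\ln\frac{\rho(s)}{\rho(2s)}\,\frac{\D s}s\le C\ln y .\qedhere
\]
\end{proof}

In the sense of (\ref{profile}), the angular average of the response for
$t-s\ll s$ is thus
\begin{equation}\label{porod}
R(t,s;r)\simeq\frac{\rho(s)}{2\pi^{3/2}\sqrt{t-s}}\;\frac1r\,
\exp\Big(-\frac{r^2}{4(t-s)}\Big) .
\end{equation}
Suppose that a scaling limit with a $y$-independent profile $\Phi$ exists. For
each $y$ there is a sequence $s\to\infty$ along which $\epsilon\le C\ln y$.
Letting $y\to1$, we see that the angular average of $\Phi$ must be proportional
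to $\nu^{-1}e^{-\nu^2/4}$. This excludes the Gaussian in (\ref{lsi}) for every
mass ${\cal M}$, even a direction-dependent one.

The proof also shows what is left of Galilei-invariance. To leading order the
displacement is $\sqrt2\,\vec e_0{\cal B}_\tau$. Its law is the
Schr\"odinger-covariant response in {\em one} dimension, with ${\cal M}=1/2$,
along the tangent of the wall. The average over the tangent directions produces
the factor $1/r$ and destroys the covariance.

Generalised time-translation-invariance \cite{Henk25} leaves $\Phi$ free, and
is still compatible with (\ref{porod}). It can be tested on the global
response, for which we need one more lemma.

\begin{lemma}\label{shrink}
For all $\Lambda,\delta>0$ there is a $y\in(1,2)$ such that every smooth simple
loop with $\ell_\gamma(t_\gamma/2)\le\Lambda\sqrt{t_\gamma}$ satisfies
$\ell_\gamma(t_\gamma/y)\le\delta\sqrt{t_\gamma}$.
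\end{lemma}

\begin{proof}
Rescale to $t_\gamma=1$. If the claim fails, there are loops with
$\ell_n(1/2)\le\Lambda$ and $\ell_n(1-1/n)>\delta$. Since
$\ell_n'=-\int\kappa^2\D\xi$, each of them has $\int\kappa^2\D\xi\le4\Lambda$
at some time in $[1/2,3/4]$. Curves with bounded length and bounded
$\int\kappa^2\D\xi$ evolve smoothly for a uniform time, with uniform bounds on
all derivatives after any positive delay \cite{Ange90}. After translations, a
subsequence therefore converges smoothly, on some time interval, to an immersed
solution of (\ref{csf}).

This limit is simple. Two branches through the same point would be limits of
disjoint branches. For nearby times they would be ordered graphs over their
common tangent, and they would coincide by the strong maximum principle.
Following them along the curve, the limit would cover a simple loop at least
twice, whereas its tangent turns only by $\pm2\pi$.

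The limit encloses the area $2\pi(1-u)$ at time $u$. By \cite{GH86,Gray87}, its
length is less than $\delta$ at some time $u<1$. By continuous dependence on
the initial curve, $\ell_n(u)<\delta$ for large $n$ in the subsequence. This is
a contradiction, because $\ell_n$ decreases.
\end{proof}

\begin{theorem}\label{th4}
Suppose that $s^{a}\Rg(ys,s)$ has a finite non-zero limit $f(y)$ for
$s\to\infty$, for each $y>1$. Then $a=1/2$, $f(y)\asymp y^{-1/8}$ on
$(1,\infty)$, and
\begin{equation}\label{flat}
f(1+)-f(y)=o(y-1)\qquad\mbox{as }\;y\to1 .
\end{equation}
No function of the form (\ref{lsiglobal}) has these properties. Hence
(\ref{lsi}) fails for every choice of $a$, $a'$, $\lambda_R$ and $\Phi$.
\end{theorem}

\begin{proof}
The first two statements follow from (\ref{main}), and $f$ is non-increasing by
(\ref{sumrule}). The same formula gives
$\rho(s)-\Rg(ys,s)=\dens{\ell_\gamma(s)\ind{s<t_\gamma\le ys}}$. For $1<y<2$
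and large $S$ we therefore have
\begin{equation}\label{slope}
\int_S^{2S}\big[\rho(s)-\Rg(ys,s)\big]\,\D s\le4S(y-1)\,
\dens{\ell_\gamma(t_\gamma/y)\,\ind{S<t_\gamma\le4S}} .
\end{equation}
For these loops $\ell_\gamma(t_\gamma/y)\le\ell_\gamma(t_\gamma/2)\le\ell_\gamma(S/2)$.
We divide them into three classes and bound the contribution of each to the
last average.
\begin{itemize}
\item[(i)] Loops with $\diam\gamma>D\sqrt S$ contribute at most
$CD^{-1/4}S^{-1/2}$, by (\ref{upper}).
\item[(ii)] Consider the loops with $\diam\gamma\le D\sqrt S$ and
$\ell_\gamma(S/2)>\Lambda\sqrt S$. Those whose initial barycentre is in
$B(\sqrt S)$ lie in $B((D+1)\sqrt S)$. By Lemma~\ref{macro}, their total length
at time $S/2$ is at most $\sqrt S\,Z\ind{Z>\Lambda}$. This class contributes at
most $C_D\Lambda^{-1}S^{-1/2}$.
\item[(iii)] For the remaining loops, Lemma~\ref{shrink} gives
$\ell_\gamma(t_\gamma/y)\le2\delta\sqrt S$ once $y$ is close to $1$. The
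isoperimetric inequality gives $\ell_\gamma(S/2)\ge2\pi\sqrt S$. They
contribute at most $\delta\rho(S/2)\le C\delta S^{-1/2}$.
\end{itemize}
Choose $D$ large, then $\Lambda$ large, then $\delta$ small. The right-hand
side of (\ref{slope}) is then $S^{1/2}\,o(y-1)$, uniformly for large $S$. On
the left, replace $\rho(s)$ by the smaller quantity $\Rg(y's,s)$, with
$1<y'<y$. Divide by $S^{1/2}$, let $S\to\infty$ using dominated convergence,
and then let $y'\to1$. This proves (\ref{flat}).

In (\ref{lsiglobal}), the condition $f(y)\asymp y^{-1/8}$ on $(1,\infty)$
forces $a'=0$ and $f(y)=f_0\,y^{-1/8}$. This function has a non-zero slope at
$y=1$, in contradiction with (\ref{flat}).
\end{proof}

In conclusion, the response of two-dimensional curvature-driven ageing is given
by (\ref{exact}), its autoresponse exponent is $9/4$, and it is
Galilei-covariant along single walls at short time separations but not in the
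plane. Three points are not settled here. We have not proved that the limit $f$
exists, and Theorems~\ref{th1}--\ref{th3} do not need it. We control the
autoresponse on discs of radius $\delta\sqrt t$, for every fixed $\delta>0$,
but not at the single point $\vec r=\vec 0$. Finally, the limit of sharp walls
was taken before the limit of long times. In eq.~(\ref{langevin}) with a finite
wall width, or in the Glauber-Ising model, a weak field can still reconnect
walls. Our theorems therefore do not contradict the values $\lambda_R\approx5/4$
reported for lattice models. They do raise the question whether those values
belong to the leading scaling term or to a correction. The global response to a
short pulse offers a direct test: as $s$ increases, it should either continue
to grow like $(t/s)^{3/8}$, or cross over to a decay like $(t/s)^{-1/8}$.

\end{document}
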